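\documentclass[a4paper,11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}

\allowdisplaybreaks

\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\par\noindent{\LARGE\bf
A short proof of the group classification\\ of general Burgers--Korteweg--de Vries equations
\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
The group classification of variable-coefficient Burgers--Korteweg--de Vries equations
of arbitrary order $r\geqslant2$, due to Opanasenko, Bihlo and Popovych,
is reproved without classifying subalgebras of the equivalence algebra.
We construct from the coefficients a one-form $\rho(t,x)\,\mathrm dt$
that is preserved either by all Lie symmetries of the equation
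or by a subalgebra complementary to its space translations and Galilean boosts.
One computation of the symmetries preserving such a form yields eight of the twelve classification cases.
The other four follow by direct integration.
Two slips in the notes to the original classification table are corrected.
}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A group classification problem is often solved by listing those subalgebras of the equivalence algebra
that can serve as maximal Lie invariance algebras.
We show that this listing can be replaced by a short argument with relative invariants for the class
\begin{equation}\label{eq:Class}
u_t+C(t,x)uu_x=\sum_{k=0}^rA^k(t,x)u_k+B(t,x),\qquad CA^r\ne0,
\end{equation}
where $r\geqslant2$ is fixed and $u_k=\p_x^ku$.
Among its members are the Burgers, Korteweg--de Vries (KdV), Kuramoto--Sivashinsky and Kawahara equations.

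Subclasses of low order were studied first.
Kingston and Sophocleous~\cite{KS91} found the point transformations between the equations $u_t+uu_x+f(t,x)u_{xx}=0$,
whose Lie symmetries were classified in~\cite{PP17}.
Variable-coefficient KdV equations were treated by Gazeau and Winternitz~\cite{GW92}.

The whole class~\eqref{eq:Class} was classified by Opanasenko, Bihlo and Popovych~\cite[Section~7, Table~1]{OBP17}.
After deriving the determining equations, they compute the adjoint action of the equivalence group
and bound the dimension of invariance algebras by five.
They then attach three invariant integers to each algebra and restrict their values,
using Lie's classification of algebras of vector fields on the line.
This leaves ten subcases, which are handled by normalizing a basis,
imposing closure under the Lie bracket and solving for the coefficients.

Later papers deal with subclasses of~\eqref{eq:Class}, see~\cite{O19,OBP20},
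or with neighbouring classes.
In particular, the classification of the equations $u_t+uu_x=F(u_r)$
was given a simpler proof for $r=2$ in~\cite{HL24}, again through Lie's theorem,
and was revisited for all~$r$ by furcate splitting in~\cite{BL26}.
We know of no proof for the class~\eqref{eq:Class} other than the original one.

The proof given here rests on an invariant one-form $\rho(t,x)\,\mathrm dt$, which we call a clock.
If $\rho_x\ne0$, then a symmetry preserving the clock is determined by its $t$-component,
and the problem becomes one about a single function of~$t$.
The a priori dimension bound, the adjoint actions, Lie's classification and the analysis of invariant integers are then not needed.
The only commutation relation that we use is $[Q^1,Q^2]=Q^1$.

The theorem itself, the gauge, the equivalence group and the determining equations are due to~\cite{OBP17}.
So are the normalizations of coefficients in parts~II and~III of our proof.
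All of these are derived afresh below.
Forming invariant objects from powers of relative invariants is classical, see, e.g.,~\cite{Olver95},
as is the reduction of a linear second-order ordinary differential equation to $\ddot x=0$.
Our contribution is the use of clocks in Lemmas~\ref{lem:Clock} and~\ref{lem:Main} and in part~II.

In Sections~\ref{sec:Groupoid} and~\ref{sec:Prelim} we derive the equivalence groupoid and the determining equations.
Clocks are studied in Section~\ref{sec:Clocks}, the classification is proved in Section~\ref{sec:Classification},
and Section~\ref{sec:Conclusion} contains closing comments.

\section{Equivalence groupoid}\label{sec:Groupoid}

All functions are real and smooth.
As in~\cite{OBP17}, the classification is local, and we fix the following conventions.
The domain of the coefficients may be shrunk to any open rectangle in the current variables $(t,x)$.
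Thus a function vanishes either identically or, after shrinking, nowhere.
Symmetries over all open subsets of the domain are taken into account,
so a symmetry of a given kind exists either nowhere or, after shrinking, on the whole domain.
A basis of an algebra of symmetries means a basis near each point of the domain.
Since we may start from any open subset and shrink only finitely many times,
the conclusions hold near each point of a dense open subset of the original domain.

The change $\tilde x=\int\mathrm dx/C$ sets $C=1$, after which $\tilde u=u-A^1$ sets $A^1=0$.
Both changes preserve the form~\eqref{eq:Class}. It therefore suffices to classify the equations
\begin{equation}\label{eq:Gauged}
\mathcal L_\kappa\colon\quad u_t+uu_x=\sum_{j=2}^rA^j(t,x)u_j+A^0(t,x)u+B(t,x),\qquad A^r\ne0,
\end{equation}
where $\kappa=(A^0,A^2,\dots,A^r,B)$. The index~$j$ always runs from~$2$ to~$r$.

\begin{proposition}\label{pro:Groupoid}
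A point transformation maps $\mathcal L_\kappa$ to $\mathcal L_{\tilde\kappa}$ if and only if it has the form
\begin{equation}\label{eq:Trans}
\tilde t=T(t),\quad \tilde x=X=X^1(t)x+X^0(t),\quad \tilde u=\frac{X^1u+X_t}{T_t},\qquad T_tX^1\ne0,
\end{equation}
and the coefficients are related by
\begin{equation}\label{eq:Law}
\begin{split}
&T_t\tilde A^j=(X^1)^jA^j,\qquad
T_t\tilde A^0=A^0+2\frac{X^1_t}{X^1}-\frac{T_{tt}}{T_t},\\
&T_t\tilde B=\frac{X^1}{T_t}B+\left(\frac{X_t}{T_t}\right)_t-X_t\tilde A^0.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let the transformation have components $(T,X,U)$.
We use one standard fact~\cite{KS98,M93}:
a point transformation between evolution equations $u_t=H(t,x,u_0,\dots,u_r)$ of order $r\geqslant2$ has $T=T(t)$.
Denote total derivatives by $\mathrm D_t$ and $\mathrm D_x$, and put $V=\mathrm D_xU/\mathrm D_xX$ and $\mu=U_u-X_uV$.
Nondegeneracy gives $\mu\ne0$, and
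\[
\tilde u_{\tilde x}=V,\quad
T_t\tilde u_{\tilde t}=\mu u_t+U_t-X_tV,\quad
\tilde u_j=\frac{\mu u_j}{(\mathrm D_xX)^j}+\text{terms of lower order}.
\]
Substitute these expressions into $\mathcal L_{\tilde\kappa}$ and eliminate $u_t$ using $\mathcal L_\kappa$.
The result must be an identity.
The coefficient of~$u_r$ gives $T_t\tilde A^r=(X_x+X_uu_x)^rA^r$, whence $X_u=0$.
The identity is now polynomial in $u_1,\dots,u_r$.
The monomial $u_1u_{r-1}$ occurs only in~$\tilde u_r$, with coefficient a nonzero multiple of~$U_{uu}$,
so $U=U^1(t,x)u+U^0(t,x)$.
The coefficients of $u^2$ and $uu_x$ give $U^1_x=0$ and $U^1=X_x/T_t$.
Hence $X_{xx}=0$, and the right-hand side of $\mathcal L_{\tilde\kappa}$ does not involve~$u_x$.
The coefficient of~$u_x$ then gives $U^0=X_t/T_t$, which proves~\eqref{eq:Trans}.

For any transformation~\eqref{eq:Trans} we have
\[
T_t(\tilde u_{\tilde t}+\tilde u\tilde u_{\tilde x})=(\mathrm D_t+u\mathrm D_x)\frac{X^1u+X_t}{T_t},\qquad
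T_t\tilde u_j=(X^1)^{1-j}u_j.
\]
Comparing the coefficients of $u_j$, $u$ and~$1$ shows that the identity is equivalent to~\eqref{eq:Law}.
\end{proof}

Thus the transformations \eqref{eq:Trans}--\eqref{eq:Law} form the equivalence group~$G^\sim$ of the class~\eqref{eq:Gauged}
and induce its whole equivalence groupoid~$\mathcal G^\sim$.
Under~\eqref{eq:Trans}, the quantities $u$ and $u_t+uu_x$ transform as the velocity~$\dot x$ and the acceleration~$\ddot x$ of a curve $x=x(t)$.
Consequently, $A^0$ and~$B$ transform as the coefficients of the ordinary differential equation
\begin{equation}\label{eq:ODE}
\ddot x=A^0(t,x)\dot x+B(t,x).
\end{equation}

\section{Preliminary analysis of Lie symmetries}\label{sec:Prelim}

Let $\mathfrak g_\kappa$ be the maximal Lie invariance algebra of~$\mathcal L_\kappa$. We call its elements symmetries.
By Proposition~\ref{pro:Groupoid}, a symmetry generates transformations~\eqref{eq:Trans}.
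It therefore equals $D(\tau)+S(\zeta)+P(\chi)$ for some functions $\tau$, $\zeta$ and~$\chi$ of~$t$, where
\[
D(\tau)=\tau\p_t-\tau_tu\p_u,\quad
S(\zeta)=\zeta x\p_x+(\zeta u+\zeta_tx)\p_u,\quad
P(\chi)=\chi\p_x+\chi_t\p_u.
\]
We identify this vector field with its projection
\[
Q=\tau\p_t+\xi\p_x,\qquad \xi=\zeta x+\chi.
\]
The flow of~$Q$ acts on the space of $(t,x,\kappa)$ by \eqref{eq:Trans}--\eqref{eq:Law},
and it preserves~$\mathcal L_\kappa$ exactly when its generator is tangent to the graph of~$\kappa$.
Differentiating~\eqref{eq:Law} at the identity, we find that $Q\in\mathfrak g_\kappa$ if and only if
\begin{subequations}\label{eq:Det}
\begin{gather}
QA^j+(\tau_t-j\zeta)A^j=0,\label{eq:DetA}\\
QA^0+\tau_tA^0=2\zeta_t-\tau_{tt},\label{eq:DetA0}\\
QB+(2\tau_t-\zeta)B=\xi_{tt}-A^0\xi_t.\label{eq:DetB}
\end{gather}
\end{subequations}

We call $Q$ \emph{vertical} if $\tau=0$, and we call $\mathcal L_\kappa$ \emph{Galilean} if
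\[
A^2_x=\dots=A^r_x=0,\quad A^0_x=0,\quad B_{xx}=0.
\]
Both properties are $G^\sim$-invariant.
By~\eqref{eq:Det}, an equation admitting $P(\chi)$ is Galilean wherever $\chi\ne0$.

\section{Properties of clocks}\label{sec:Clocks}

\begin{definition}
A \emph{clock} is a nowhere vanishing one-form $\rho(t,x)\,\mathrm dt$.
\end{definition}

Transformations~\eqref{eq:Trans} map clocks to clocks.
A vector field~$Q$ preserves a clock if and only if
\begin{equation}\label{eq:Clock}
Q\rho+\tau_t\rho=0,
\end{equation}
and the symmetries with this property form a subalgebra of~$\mathfrak g_\kappa$.

\begin{lemma}\label{lem:Clock}
If $\mathcal L_\kappa$ is not Galilean, then, after shrinking,
it is Galilean on no open subset and all its symmetries preserve a common clock.
\end{lemma}

\begin{proof}
Say that a function $F(t,x)$ has weight $(p,q)$ if $QF+(p\tau_t+q\zeta)F=0$ for every symmetry~$Q$.
Weights add under multiplication, and $A^r$ has weight $(1,-r)$.
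Differentiate~\eqref{eq:Det} with respect to~$x$, using $(QF)_x=QF_x+\zeta F_x$.
We see that $A^j_x$ has weight $(1,1-j)$, that $A^0_x$ has weight $(1,1)$
and, if $A^0_x=0$, that $B_{xx}$ has weight $(2,1)$.
After shrinking, one of these is a nowhere vanishing function~$F$ of the indicated weight $(p,q)$.
In each case $rp+q>0$, so
\[
\rho=\big(|F|^r\,|A^r|^q\big)^{1/(rp+q)}
\]
is well defined. It has weight $(1,0)$, which is~\eqref{eq:Clock}.
\end{proof}

\begin{lemma}\label{lem:Main}
Let $\mathfrak h$ be the algebra of all symmetries of~$\mathcal L_\kappa$ that preserve a clock $\rho\,\mathrm dt$,
and suppose that it has no nonzero vertical elements.
Up to shrinking and $G^\sim$-equivalence, one of the following holds.
\begin{itemize}\itemsep=0ex
\item[\rm(i)] $\mathfrak h=\{0\}$.
\item[\rm(ii)] $\kappa_t=0$ and $\mathfrak h=\langle\p_t\rangle$.
\item[\rm(iii)] The function $\rho$ is a constant multiple of $e^x$ or of $|x|^\nu$ with $\nu\ne0$,
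so that $m:=\rho/\rho_x$ equals $1$ or $x/\nu$, and
\begin{equation}\label{eq:Homog}
A^j=a_jm^j\rho,\quad A^0=a_0\rho,\quad B=bm\rho^2
\end{equation}
with constants $a_j$, $a_0$ and~$b$.
A basis of~$\mathfrak h$ consists of $\p_t$ and $t\p_t-m\p_x$,
together with $t^2\p_t+tx\p_x$ when $\nu=-2$ and $a_0=0$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to one unknown function.}
Let $\mathfrak h\ne\{0\}$ and take $Q\in\mathfrak h$ with $\tau\ne0$.
Solving the linear equations $\tau T_t=1$, $\tau X^1_t+\zeta X^1=0$ and $\tau X^0_t+\chi X^1=0$,
we obtain a transformation~\eqref{eq:Trans} that maps $Q$ to~$\p_t$.
Now $\kappa$ and~$\rho$ do not depend on~$t$, and \eqref{eq:Clock} reads
\[
\xi\rho_x=-\tau_t\rho.
\]
If $\tau_t=0$ for all elements of~$\mathfrak h$, then each of them differs from a constant multiple of~$\p_t$ by a vertical element,
and (ii) holds.

Otherwise some element has $\tau_t\ne0$. Then $\rho_x\ne0$, and $m(x)=\rho/\rho_x=-\xi/\tau_t$ is affine.
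Hence $\mathfrak h$ consists of the symmetries of the form $\tau\p_t-\tau_tm\p_x$.
For such vector fields, \eqref{eq:Det} is the following system for $\sigma=\tau_t$:
\begin{equation}\label{eq:Sigma}
\begin{split}
&\big[mA^j_x-(1+jm_x)A^j\big]\sigma=0,\\
&\big[mA^0_x-A^0\big]\sigma=(1+2m_x)\sigma_t,\\
&\big[mB_x-(2+m_x)B\big]\sigma=m(\sigma_{tt}-A^0\sigma_t).
\end{split}
\end{equation}

\emph{Step 2: we may assume that $\sigma=1$ is a solution.}
For fixed~$x$, the last equation of~\eqref{eq:Sigma} is a third-order linear equation for~$\tau$ with constant coefficients.
So the elements of~$\mathfrak h$ defined on the whole rectangle form an algebra of dimension two or three,
and their components~$\tau$ are analytic.
This algebra has a two-dimensional subalgebra: either itself or the elements with $\tau(t_0)=0$ for a fixed~$t_0$.
The subalgebra is not abelian, because the $t$-component of the bracket of two basis elements
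is the Wronskian of two linearly independent analytic functions.
It therefore has a basis with $[Q^1,Q^2]=Q^1$.
Carry out Step~1 with $Q=Q^1$. Then $Q^1=\p_t$, and the commutation relation says that $Q^2$ has $\sigma=1$.

\emph{Step 3: integration.}
Since $\sigma=1$ is a solution, all the square brackets in~\eqref{eq:Sigma} vanish.
As $m\rho_x=\rho$, this is equivalent to~\eqref{eq:Homog}.
A constant scaling or shift of~$x$ makes $m$ equal to $1$ or $x/\nu$, which gives the stated forms of~$\rho$.
What remains of~\eqref{eq:Sigma} is
\[
(1+2m_x)\sigma_t=0,\qquad \sigma_{tt}=a_0\rho\,\sigma_t.
\]
Since $\rho_x\ne0$, a nonconstant solution exists only if $m_x=-\frac12$ and $a_0=0$.
In that case the solutions are the affine functions of~$t$. This proves~(iii).
\end{proof}

\section{Group classification}\label{sec:Classification}

We say that $\mathcal L_\kappa$ \emph{belongs} to a case of Table~\ref{tab:Main}
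if $\kappa$ has the listed form and the listed vector fields are a basis of~$\mathfrak g_\kappa$.
The cases are numbered as in~\cite{OBP17}.

\begin{theorem}[Opanasenko, Bihlo and Popovych]\label{thm:Main}
Let $r\geqslant2$. Near each point of a dense open subset of its domain,
any equation~\eqref{eq:Gauged} is $G^\sim$-equivalent to an equation belonging to a case of Table~\ref{tab:Main}.
Every case occurs, and no point transformation relates equations belonging to different cases.
Thus Cases~1--11 are all the Lie symmetry extensions in the class~\eqref{eq:Gauged},
up to either $G^\sim$- or $\mathcal G^\sim$-equivalence.
\end{theorem}

\begin{table}[!ht]
\caption{Group classification of the classes~\eqref{eq:Class} and~\eqref{eq:Gauged}.}\label{tab:Main}
\begin{center}\small
\def\arraystretch{1.45}
\begin{tabular}{|c|l|l|}
\hline
no.&\hfil$\kappa$&\hfil Basis of $\mathfrak g_\kappa$\\
\hline
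0&$A^j(t,x),\ A^0(t,x),\ B(t,x)$&---\\
1&$A^j(x),\ A^0(x),\ B(x)$&$D(1)$\\
2&$A^j=a_je^x,\ A^0=a_0e^x,\ B=be^{2x}$&$D(1),\ D(t)-P(1)$\\
3&$A^j=a_jx^j|x|^\nu,\ A^0=a_0|x|^\nu,\ B=bx|x|^{2\nu}$&$D(1),\ D(t)-S(1/\nu)$\\
4&$A^j=a_jx^{j-2},\ A^0=0,\ B=bx^{-3}$&$D(1),\ D(t)+S(\frac12),\ D(t^2)+S(t)$\\
\hline
5&$A^j=\alpha^jx^j,\ A^0=0,\ B=\beta x$&$S(1)$\\
6&$A^j=\alpha^jx^j,\ A^0=1+2\ln|x|,\ B=\beta x-x\ln^2|x|$&$S(e^t)$\\
7&$A^j=a_jx^j,\ A^0=0,\ B=bx$&$S(1),\ D(1)$\\
8&$A^j=a_jx^j,\ A^0=1+2\ln|x|,\ B=bx-x\ln^2|x|$&$S(e^t),\ D(1)$\\
\hline
9&$A^j=\alpha^j,\ A^0=B=0$&$P(1),\ P(t)$\\
10&$A^j=a_j,\ A^0=a_0,\ B=bx$&$P(\chi^1),\ P(\chi^2),\ D(1)$\\
11&$A^r=1,\ A^j=0\ (j<r),\ A^0=B=0$&$P(1),\ P(t),\ D(1),\ D(t)+S(\frac1r)$,\\
&&also $D(t^2)+S(t)$ if $r=2$\\
\hline
\end{tabular}
\end{center}
{\footnotesize
Here $\alpha^j$ and $\beta$ are functions of~$t$, while $a_j$, $a_0$, $b$ and~$\nu$ are constants, and $\alpha^r,a_r,\nu\ne0$.
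The functions $\chi^1$ and~$\chi^2$ form a fundamental system for $\chi_{tt}=a_0\chi_t+b\chi$.
A change of~$t$ with $T_t=a_r$ sets $a_r=1$ in Cases 2, 3, 4, 7 and~10,
and one with $T_t=\alpha^r$ sets $\alpha^r=1$ in Case~5.\par}
\end{table}

\begin{proof}
The three blocks of the table correspond to the following three possibilities.

\medskip\noindent
\textbf{I. The equation is not Galilean and has no nonzero vertical symmetries.}
By Lemma~\ref{lem:Clock}, we can apply Lemma~\ref{lem:Main} with $\mathfrak h=\mathfrak g_\kappa$.
Its alternatives are Case~0, Case~1 and, after renaming the constants, Cases~2--4.

\medskip\noindent
\textbf{II. The equation is Galilean.}
Then \eqref{eq:ODE} is linear, with general solution $x=\chi^0+c_1\chi^1+c_2\chi^2$.
The transformation $\tilde t=\chi^2/\chi^1$, $\tilde x=(x-\chi^0)/\chi^1$ maps these solutions to the lines $\tilde x=c_1+c_2\tilde t$.
So we may assume that $A^0=B=0$ and $A^j=\alpha^j(t)$.
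Now $\chi$ enters~\eqref{eq:Det} only through the condition $\chi_{tt}=0$. Hence, as a vector space,
\[
\mathfrak g_\kappa=\langle P(1),P(t)\rangle\oplus\mathfrak h,\qquad
\mathfrak h=\{Q\in\mathfrak g_\kappa\mid\chi=0\}.
\]
On $x\ne0$ put $\rho=A^r/x^r$.
By~\eqref{eq:DetA}, every symmetry satisfies $Q\rho+\tau_t\rho=-r\chi\rho/x$.
Thus $\mathfrak h$ is the algebra of symmetries preserving the clock $\rho\,\mathrm dt$,
and it has no nonzero vertical elements because $\rho_x\ne0$.
Apply Lemma~\ref{lem:Main}, noting that the transformed equation is still Galilean.

Alternative (i) is Case~9.

In (ii) we have $\dim\mathfrak g_\kappa=3$, $A^j=a_j$, $A^0=a_0$ and $B=bx+b_0$.
Subtracting a solution of~\eqref{eq:ODE} from~$x$ removes $b_0$ and keeps the other constants.
The three vector fields of Case~10 then satisfy~\eqref{eq:Det}, so they are a basis.

In (iii), the coefficients~\eqref{eq:Homog} are those of a Galilean equation only if $\nu=-r$, $a_0=b=0$ and $a_j=0$ for $j<r$.
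Scaling~$t$ gives the equation $u_t+uu_x=u_r$.
Its symmetries $P(1)$ and $P(t)$ complete the basis of~$\mathfrak h$ to that of Case~11.
The fifth vector field appears when $\nu=-2$, that is, when $r=2$.

\medskip\noindent
\textbf{III. The equation is not Galilean and has a nonzero vertical symmetry.}
We first shrink as in Lemma~\ref{lem:Clock}; if no nonzero vertical symmetry remains, part~I applies.
Otherwise take such a symmetry $Q=(\zeta x+\chi)\p_x$.
It cannot be of the form $P(\chi)$, so we may assume $\zeta\ne0$.
Replacing $x$ by $x+\chi/\zeta$ gives $Q=S(\zeta)$, and \eqref{eq:DetA} yields $A^j=\alpha^j(t)x^j$.
If $\zeta_t\ne0$, take $\ln|\zeta|$ as the new time and put $\varepsilon=1$.
If $\zeta$ is constant, choose the time so that $\alpha^r=1$ and put $\varepsilon=0$.
In both cases $Q=S(e^{\varepsilon t})$ up to a constant factor.

Equation~\eqref{eq:DetA0} gives $A^0=2\varepsilon\ln|x|+\alpha^0(t)$.
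The scaling $\tilde x=e^{w(t)}x$ preserves $Q$ and~$\alpha^j$ and adds $2(w_t-\varepsilon w)$ to~$\alpha^0$,
so we can set $\alpha^0=\varepsilon$.
Then \eqref{eq:DetB} reads $xB_x-B=-2\varepsilon x\ln|x|$, and we arrive at
\[
A^j=\alpha^j(t)x^j,\quad A^0=\varepsilon(1+2\ln|x|),\quad B=\beta(t)x-\varepsilon x\ln^2|x|.
\]
For an arbitrary symmetry of this equation, \eqref{eq:DetA} with $j=r$ reads $(\tau\alpha^r)_tx+r\alpha^r\chi=0$.
Hence $\chi=0$ and $(\tau\alpha^r)_t=0$, while \eqref{eq:DetA0} becomes
\[
2\varepsilon\zeta+\varepsilon\tau_t(1+2\ln|x|)=2\zeta_t-\tau_{tt}.
\]
It follows that $\tau_t=0$, from $\alpha^r=1$ if $\varepsilon=0$ and from the coefficient of $\ln|x|$ if $\varepsilon=1$.
Then $\zeta_t=\varepsilon\zeta$, so $\mathfrak g_\kappa\subseteq\langle S(e^{\varepsilon t}),D(1)\rangle$.
Equality holds exactly when all $\alpha^j$ and~$\beta$ are constant, which gives Cases~7 and~8.
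Otherwise we have Cases~5 and~6.

\medskip\noindent
\textbf{The cases are inequivalent.}
By Proposition~\ref{pro:Groupoid}, point transformations preserve
the dimensions of~$\mathfrak g_\kappa$ and of its vertical part.
These two numbers separate all the cases except the pairs $(2,3)$, $(5,6)$ and $(7,8)$.
The last two pairs are separated by the condition $A^0_x=0$.
The first is separated by the condition that $A^r_x/A^r$ is nonzero and independent of~$x$.
Both conditions are invariant by~\eqref{eq:Law}.

\medskip\noindent
\textbf{Every case occurs.}
For Cases~0 and~1, take $A^r=\exp(e^x+ctx^2)$ with $c=1$ and $c=0$, respectively, and let the other coefficients vanish.
Then \eqref{eq:DetA} reads $c\tau x^2+\xi(e^x+2ctx)+\tau_t-r\zeta=0$, which forces $\xi=0$ and $\tau_t=c\tau=0$.

Suppose that $\kappa$ has the form of Case 2, 3 or~4 and the equation is not Galilean.
The clock of Lemma~\ref{lem:Clock} is preserved by the listed symmetries $\p_t$ and $t\p_t-m\p_x$.
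So Step~3 of Lemma~\ref{lem:Main} gives $\mathfrak g_\kappa$ in the original variables.
The only values to be excluded from these cases are therefore
$(\nu,a_0)=(-2,0)$ in Case~3 and those giving $u_t+uu_x=cu_r$ with a constant~$c$.

Cases 5--8 were settled in part~III.
The equation of Case~11 has four independent symmetries, which no other case allows.
For $\kappa$ as in Case~9, \eqref{eq:Det} gives $\zeta_{tt}=0$, $\tau_{tt}=2\zeta_t$ and $(\tau\alpha^r)_t=r\zeta\alpha^r$.
Thus $\tau$ and~$\zeta$ are polynomials, and both vanish if $\alpha^r=\exp e^t$.
For $\kappa$ as in Case~10, the conditions on $\tau$ and~$\zeta$ are
\[
\tau_t=r\zeta,\quad (r-j)a_j\zeta=0,\quad (2-r)\zeta_t=ra_0\zeta,\quad \zeta_{tt}-a_0\zeta_t=2rb\zeta.
\]
They force $\zeta=\tau_t=0$ unless $a_j=0$ for all $j<r$ and $(r-2)^2b=(r-1)a_0^2$.
\end{proof}

\begin{remark}
The restriction to a dense open subset, which is implicit in~\cite{OBP17}, cannot be dropped.
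Solving~\eqref{eq:Det} for~$\kappa$ on $x>0$ with $Q=S(1+t^2)$ gives equations
for which $A^0_x$ vanishes exactly on the line $t=0$.
Near a point of this line, such an equation is not Galilean and has a vertical symmetry,
but it is equivalent to none of Cases~5--8.
\end{remark}

\begin{remark}
Two of the notes to Table~1 in the arXiv version of~\cite{OBP17} need correction. Neither affects the list of cases.
First, the discriminant that determines the form of $\chi^1$ and~$\chi^2$ in Case~10 is $a_0^2+4b$ rather than $a_0^2-4b$.
Second, once $a_r=1$ in Case~2, no further constant can be set to~$\pm1$.
Indeed, for two such equations, \eqref{eq:Law} with $j=r$ gives $X^1=1$ and $T_te^{X^0}=1$.
The other relations then give $\tilde a_j=a_j$, $\tilde a_0=a_0$, $T_{tt}=0$ and $\tilde b=b$.
\end{remark}

\section{Conclusion}\label{sec:Conclusion}

A clock ties the $x$-component of a symmetry to its $t$-component,
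and this reduces most of the classification to the system~\eqref{eq:Sigma} for one function.
It also shows that Cases 2, 3, 4 and~11 come from the single family~\eqref{eq:Homog}.
In this family a projective symmetry requires $\nu=-2$, and Galilean invariance requires $\nu=-r$.
The two conditions agree only for $r=2$.
This explains why the Burgers equation is the only entry of the table with a five-dimensional invariance algebra.

\end{document}
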